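\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\HA}{\widehat{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
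\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\EGV}{\operatorname{EGV}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Determinantal Representations and Theta Divisors]{Determinantal Representations of Minimal Multidegree and Theta Divisors on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M12; Secondary 14F08, 14H42, 14K05, 15A15}
\keywords{Determinantal representations, Principal minors, Fourier-Mukai transforms, Abelian varieties, Theta divisors, Generic vanishing}

\begin{abstract}
We prove that every polynomial $p$ with $p(0)=1$, in any number of variables, has a power of the form $\det(I-KZ)$, where $K$ is constant and $Z$ is a diagonal matrix in which each variable occurs exactly as often as its degree requires. This solves the problem of determinantal representations of minimal multidegree up to powers.
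We then apply this to the question of which divisors on an abelian variety support the Fourier-Mukai transform of a sheaf on a curve. On an abelian variety isogenous to a product of elliptic curves every ample divisor does, and in positive characteristic the transform can be taken to be a vector bundle on the divisor when the latter is smooth. On an arbitrary complex abelian variety we obtain a multiple of the given divisor up to an effective error of arbitrarily small relative degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Determinantal representations of minimal multidegree}
Let $p(z_1,\ldots,z_n)$ be a complex polynomial with $p(0)=1$, of degree $d_i$ in $z_i$. One can always write
\begin{equation}
\label{eqn:representation}
p=\det(I-KZ), \qquad Z=z_1I_{a_1}\oplus\cdots\oplus z_nI_{a_n},
\end{equation}
for some constant matrix $K$ and some block sizes $a_i$ (see \cite{GKW}). Necessarily $a_i\ge d_i$, and the representation is said to have \textit{minimal multidegree} if equality holds for all $i$. The problem of finding such representations comes from the realization theory of multidimensional systems. When all $d_i=1$, it is the classical problem of finding a matrix with prescribed principal minors.

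In two variables a representation of minimal multidegree always exists (see \cite{Kum, GKVW}). In three or more variables it usually does not, since $p$ has $\prod(d_i+1)-1$ coefficients while $K$ has only $(\sum d_i)^2$ entries. Already the principal minors of a $4\times 4$ matrix satisfy non-trivial relations (see \cite{LS}).

The same count shows that a general hypersurface of large degree in $\PP^n$, $n\ge 3$, is not cut out by the determinant of a matrix of linear forms. There the obstruction disappears after passing to a power of the equation, by a theorem of Backelin and Herzog (see \cite{BH, HUB, Bea}). This raises the question whether the same is true for \eqref{eqn:representation}, where the size has to be minimal for each variable separately. We show that it is.

\begin{thm}
\label{thm:main}
Let $k$ be an algebraically closed field, and let $f$ be a non-constant form of multidegree $(d_1,\ldots,d_n)$ on $(\PP^1_k)^n$. Then for some $r\ge1$ there is a morphism
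$$
L:\ \bigoplus_{i=1}^n \oO(-e_i)^{\oplus rd_i}\longrightarrow \oO^{\oplus r(d_1+\cdots+d_n)}
\qquad\text{with}\qquad \det L=f^r.
$$
Consequently, if $p\in k[z_1,\ldots,z_n]$ has degree $d_i$ in $z_i$ and $p(0)=1$, then
$$
p^r=\det\left(I-K\,(z_1I_{rd_1}\oplus\cdots\oplus z_nI_{rd_n})\right)
$$
for some $r\ge 1$ and some constant matrix $K$.
\end{thm}

Here $\oO(e_i)$ is the pull-back of $\oO(1)$ from the $i$-th factor. So $L$ is a square matrix, each column of which consists of linear forms in a single pair of coordinates. The exponent $r$ can be chosen to depend only on $k$ and the multidegree (Note \ref{note:exponent}).

\subsection{Theta divisors and Fourier-Mukai transforms}
Let $A$ be a complex abelian variety of dimension $g\ge2$, and for $a\in A$ let $P_a$ be the corresponding line bundle on the dual variety $\HA$. Let $G$ be a sheaf of pure dimension one on $\HA$ such that $H^*(G\otimes P_a)=0$ for some $a$. Its Fourier-Mukai transform is a shift of a torsion sheaf on $A$. The fundamental cycle of this sheaf is the \textit{theta divisor} $\theta(G)$, which is supported on
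$$
\{a\in A : H^0(\HA, G\otimes P_a)\neq 0\}.
$$
Riemann's theorem says that the principal polarization of a Jacobian is of this form. By results of Mumford and Kanev, so is a multiple of the principal polarization of a Prym variety, and of certain Prym-Tyurin varieties (see \cite{Mum, Kan}).

The transforms of such sheaves $G$ are the extremal generic vanishing sheaves of dimension $g-1$, recently introduced by Chen. He proved that if an extremal sheaf is a vector bundle on a smooth principal theta divisor, then its rank is divisible by every prime up to $g/2$, and he asked whether such a bundle exists (see \cite[Theorem 3.7 and Section 6]{Che}).

Our first application concerns a class of abelian varieties which is dense in the complex moduli space in every dimension.

\begin{thm}[= \ref{thm:products}]
\label{thm:intro-products}
Let $A$ be an abelian variety over $k$ which is isogenous to a product of elliptic curves, and let $D$ be an ample effective divisor on $A$.
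\begin{enumerate}[label=(\arabic*)]
\item If $k=\CC$, then $rD=\theta(G)$ for some $r\ge1$ and some $G$. In particular, $D$ is the set-theoretic support of an extremal generic vanishing sheaf.
\item If $k$ has positive characteristic and $D$ is smooth, then there is a non-zero vector bundle on $D$ whose Fourier-Mukai transform is supported in dimension at most one.
\end{enumerate}
\end{thm}

On all other abelian varieties we prove the following approximate version.

\begin{thm}[= \ref{thm:general}]
\label{thm:intro-general}
Let $D$ be an ample effective divisor on a complex abelian variety, and let $\varepsilon>0$. Then there are $r\ge1$ and $G$ such that
$$
\theta(G)=rD+D',
$$
where $D'$ is effective and numerically equivalent to $\varepsilon' rD$ for some $0\le\varepsilon'\le\varepsilon$.
\end{thm}

\subsection{Main ingredients}
\subsubsection{Approximate representations}
It is enough to prove Theorem \ref{thm:main} when all $d_i=1$. In Section \ref{sec:approximate} we pull back $f$ by the $m$-th power map of $(\PP^1)^n$, take a matrix $m$-th root, and push it forward. This gives a square matrix $M$ which is invertible exactly where $f\neq0$. Some of its columns involve several pairs of coordinates, but they are fewer, by a factor of order $m$, than those which involve one pair. By applying the same construction with one more variable, we arrange that $M^{-1}$ contains a large scalar block $(w/f)I$ for every monomial $w$.

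\subsubsection{From approximate to exact representations}
In Section \ref{sec:exact} we show that the unwanted columns span a trivial bundle on the affine variety $\{f\ne0\}$. So they may be replaced by columns of polynomials in the functions $w/f$, and evaluating these takes few multiplications. We carry out each multiplication with one of the scalar blocks of $M^{-1}$, by adding constant matrices of small rank to $M$ itself. No new copy of $M$ is used, and so no new unwanted columns appear. Since the scalar blocks are large, we can choose inside them inputs and outputs which do not interact with the columns being replaced. This keeps the matrix invertible on $\{f\neq 0\}$.

\subsubsection{Substitution of pencils}
In Section \ref{sec:theta} we substitute pencils of theta divisors for the coordinates in Theorem \ref{thm:main}. Each column of $L$ involves only one pencil. So the bundles attached to the pencils are only added and never tensored, and their Fourier-Mukai transforms remain supported on curves.

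\subsection{What remains open}
We do not answer Chen's question as it was posed. Over $\CC$, the sheaves in Theorem \ref{thm:intro-products} may live on a thickening of $D$, and we do not know how to obtain an $\oO_D$-module. We also do not know whether the error $D'$ in Theorem \ref{thm:intro-general} can be removed on a general abelian variety.

\subsection{Relation to the existing works}
\subsubsection{Relation to \cite{BH, HUB, GKW}}
The matrix roots in Lemma \ref{lem:roots} are those of generalized Clifford algebras, as used in \cite{Chi, BH, HUB}. They give a representation of a power of $p$ whose total size is minimal, but they do not make the rank of the coefficient of each variable minimal. The constructions in \cite{GKW} give \eqref{eqn:representation} for $p$ itself, with larger blocks. We do not know of an earlier result which gives minimal multidegree for a power of an arbitrary polynomial in three or more variables.

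\subsubsection{Relation to other works}
Bundles with prescribed cohomology were constructed by pushing forward from products of projective lines in \cite{ES}. Sequences of sheaves which have linear resolutions up to a negligible error appear in \cite{Ma}. Lemma \ref{lem:linearization} is the usual state space realization, also known as Higman's trick.

A determinant in which each variable occurs at most $r$ times is called a read-$r$ determinant. Lower bounds for these are studied in \cite{AJ, HJ}. Theorem \ref{thm:main} shows that such bounds do not survive passage to powers: for every multilinear polynomial $p$, some power $p^r$ is a read-$r$ determinant.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item The field $k$ is algebraically closed, and a \textit{constant} matrix is a matrix over $k$.
\item On $(\PP^1)^n$ we write $e_S=\sum_{i\in S}e_i$ for $S\subset\{1,\ldots,n\}$, and $\one=e_1+\cdots+e_n$.
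\item For $0\le j\le n$ we put $\zZ_j=\bigoplus_{|S|=j}\oO(-e_S)$.
\item We denote by $\wW$ the basis of $H^0(\oO(\one))$ which consists of the $2^n$ monomials.
\item For a sheaf $\eE$, we write $\eE^a$ for $\eE^{\oplus a}$.
\item Numerical equivalence is denoted by $\equiv$. Abelian varieties denoted by $A$ have dimension $g\ge2$.
\end{itemize}

\section{Preliminaries}

\subsection{Matrix roots of forms}
We recall the proof of the following for completeness.

\begin{lem}[{\cite{Chi, BH}}]
\label{lem:roots}
Let $m\ge2$ be invertible in $k$, and let $h$ be a form of degree $m$ over $k$. Then there is a square matrix $\phi$ of linear forms with $\phi^m=hI$.
\end{lem}
\begin{proof}
Let $\zeta$ be a primitive $m$-th root of unity. For a product $\ell_1\cdots\ell_m$ of linear forms, let $\phi_0$ be the cyclic shift matrix with non-zero entries $\ell_1,\ldots,\ell_m$. Then $\phi_0^m=\ell_1\cdots\ell_mI$, and there is a constant diagonal matrix $T$ with $T^m=I$ and $T\phi_0=\zeta\phi_0T$. If $\phi^m=hI$, then $\phi_0\otimes I$ and $T\otimes\phi$ commute up to the factor $\zeta$. The intermediate Gaussian binomial coefficients vanish at $\zeta$, and so
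$$
(\phi_0\otimes I+T\otimes\phi)^m=(\ell_1\cdots\ell_m+h)I.
$$
The claim follows by induction on the number of monomials.
\end{proof}

\subsection{Linearization}

\begin{lem}
\label{lem:linearization}
Let $R$ be a commutative $k$-algebra generated by $y_1,\ldots,y_l$, and let $G$ be an $s'\times s$ matrix over $R$. Then there are constant matrices $P,Q,P',Q'$ and a diagonal $q\times q$ matrix $\Delta$ with diagonal entries among the $y_i$, such that $Q$ is strictly lower triangular and
$$
G=P'+Q'(I-\Delta Q)^{-1}\Delta P.
$$
\end{lem}
\begin{proof}
Write the entries of $G$ as polynomials in the $y_i$ of degree at most $d$. For $u=(u_1,\ldots,u_s)$, let $\xi$ be the vector of all products $y_{i_1}\cdots y_{i_e}u_j$ with $1\le e\le d$, ordered by increasing $e$. Each coordinate of $\xi$ is some $y_i$ times either a coordinate of $u$ or an earlier coordinate of $\xi$. So $\xi=\Delta(Pu+Q\xi)$ with $Q$ strictly lower triangular. Moreover, $Gu=P'u+Q'\xi$ for suitable constant matrices $P'$ and $Q'$.
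\end{proof}

We call such data a \textit{linearization of $G$ of size $q$}. A direct sum of linearizations is a linearization of the direct sum.

\subsection{Fourier-Mukai theory}
\label{sec:FM}
Let $A$ be an abelian variety over $k$. The Fourier-Mukai transform $\Phi_A:D^b(A)\to D^b(\HA)$, with kernel the Poincar\'e bundle, is an equivalence, and $\Phi_{\HA}\circ\Phi_A\cong(-1)^*[-g]$ (see \cite{Muk}).

\begin{defi}
A coherent sheaf $F$ on $A$ is \textit{thin} if $\dim\Supp\Phi_A(F)\le1$. Equivalently, $H^*(A,F\otimes P)=0$ for all $P\in\Pic^0(A)$ outside a closed subset of dimension at most one.
\end{defi}

Line bundles in $\Pic^0(A)$ are thin. Direct sums, translates, and push-forwards under isogenies of thin sheaves are thin, and so is the cokernel of an injection between thin sheaves.

When $k=\CC$, let $\EGV_d(A)$ be the category of extremal generic vanishing sheaves of dimension $d$. We need only the following facts about it.

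\begin{lem}[{\cite[Theorem A and Theorem 2.10]{Che}}]
\label{lem:Chen}
A coherent sheaf $F$ lies in $\EGV_d(A)$ if and only if $\dim\Supp F\le d$ and $\dim\Supp\Phi_A(F)\le g-d$. Such a sheaf is pure of dimension $d$ when it is non-zero, and $\Phi_A[d]$ gives an equivalence $\EGV_d(A)\cong\EGV_{g-d}(\HA)$.
\end{lem}

\begin{note}
\label{note:theta}
Let $k=\CC$, and let $F$ be a non-zero thin torsion sheaf on $A$. By Lemma \ref{lem:Chen}, $F\in\EGV_{g-1}(A)$, and $G=(-1)^*\Phi_A(F)[g-1]$ is a sheaf of pure dimension one with $\Phi_{\HA}(G)\cong F[-1]$. Hence $\theta(G)$ is the fundamental cycle of $F$.
\end{note}

\section{Theta Divisors on Abelian Varieties}
\label{sec:theta}
In this section we deduce Theorems \ref{thm:intro-products} and \ref{thm:intro-general} from Theorem \ref{thm:main}. The proof of the latter, in Sections \ref{sec:approximate} and \ref{sec:exact}, does not depend on this section.

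\subsection{Thin pencils}

\begin{defi}
A pair $(u_0,u_1)\ne(0,0)$ of sections of a line bundle on $A$ is a \textit{thin pencil} if there are thin vector bundles $\eE$, $\hH$ with $\rk\eE=\rk\hH+1$, and morphisms $\psi:\eE\to\hH$ and $c_0,c_1:\eE\to\oO_A$, such that
$$
u_0=\det(\psi,c_0),\qquad u_1=\det(\psi,c_1).
$$
\end{defi}

\begin{prop}
\label{prop:substitution}
Let $(u_{i0},u_{i1})$, $1\le i\le n$, be thin pencils. Let $h$ be a non-constant multihomogeneous form on $(\PP^1)^n$ such that the section $h(u)$, obtained by substituting these pencils for the coordinates, is non-zero. Then for some $r\ge1$ there is an injection between thin vector bundles of the same rank with determinant $h(u)^r$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:main}, $h^r$ is the determinant of a $b\times b$ matrix whose $\ell$-th column has the form $x_{i0}B_{\ell0}+x_{i1}B_{\ell1}$. Here $i=i(\ell)$, and $B_{\ell0},B_{\ell1}\in k^b$. Let $(\eE_i,\hH_i,\psi_i,c_{i0},c_{i1})$ be the data of the $i$-th pencil. Consider the morphism
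$$
\bigoplus_{\ell=1}^b\eE_{i(\ell)}\longrightarrow \left(\bigoplus_{\ell=1}^b\hH_{i(\ell)}\right)\oplus\oO_A^b
$$
which is $(\psi_i,\,B_{\ell0}c_{i0}+B_{\ell1}c_{i1})$ on the $\ell$-th summand. Both sides are thin and have the same rank.

At the generic point $\psi_i$ is surjective. So we can choose bases in which $\psi_i$ is the projection forgetting the last coordinate. In the induced trivializations, $c_{i0}$ and $c_{i1}$ take the values $u_{i0}$ and $u_{i1}$ on the last basis vector. Therefore, the above morphism is block triangular with determinant $\pm h(u)^r$, as required.
\end{proof}

\subsection{Products of elliptic curves}

\begin{thm}
\label{thm:products}
Let $A$ be isogenous to a product of elliptic curves, and let $D$ be an ample effective divisor on $A$. Then there is a thin Cohen-Macaulay sheaf $F$ of dimension $g-1$ whose fundamental cycle is a positive multiple of $D$. In positive characteristic, $F$ can be chosen to be an $\oO_D$-module.
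\end{thm}
\begin{proof}
By Poincar\'e's reducibility theorem, applied to the polarization $D$, there is an isogeny $\pi:E_1\times\cdots\times E_g\to A$ such that $\pi^*\oO(D)\cong L_1\boxtimes\cdots\boxtimes L_g$ for ample line bundles $L_i$ on the elliptic curves $E_i$. Let $\sigma$ be an equation of $\pi^*D$.

For large $c$, we can choose $c$ base point free pencils in each $|L_i^{\otimes3}|$ which embed $E_i$ in $(\PP^1)^c$. Their pull-backs to the product are thin pencils: take $\hH=0$, and take for $\eE$ the pull-back of $L_i^{\otimes(-3)}$, which is thin by the K\"unneth formula. Together they embed the product in $(\PP^1)^{cg}$, and $\oO(\one)$ restricts to $\pi^*\oO(3cD)$. By Serre vanishing, for large $d$ the section $\sigma^{3cd}$ is the restriction of a form of multidegree $(d,\ldots,d)$.

So by Proposition \ref{prop:substitution}, a power of $\sigma$ is the determinant of an injection between thin bundles. Let $F$ be the push-forward of its cokernel under $\pi$. It is thin, and its fundamental cycle is a multiple of $D$. It is Cohen-Macaulay, as it has a locally free resolution of length one.

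Now suppose that $k$ has characteristic $p>0$. Choose a power $q$ of $p$ such that $F$ is annihilated by $\oO(-qD)$. Let $(A',D',F')$ be obtained from $(A,D,F)$ by applying the automorphism $x\mapsto x^{1/q}$ of $k$. The relative Frobenius $\rho:A'\to A$ is an isogeny with $\rho^*D=qD'$. Hence $\rho_*F'$ is an $\oO_D$-module, and it has all the required properties.
\end{proof}

Theorem \ref{thm:intro-products}--(1) now follows from Note \ref{note:theta}. Part (2) follows since a maximal Cohen-Macaulay sheaf on a smooth variety is locally free.

\subsection{Arbitrary abelian varieties}
In the rest of this section $k=\CC$, and $D$ is an ample effective divisor on an arbitrary abelian variety $A$.

\begin{prop}
\label{prop:pencil}
There is a thin pencil $(u_0,u_1)$ of sections of a line bundle numerically equivalent to $\lambda D$, for some $\lambda>0$, such that
\begin{enumerate}[label=(\roman*)]
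\item the scheme $\{u_0=u_1=0\}$ has dimension $g-2$, and
\item finitely many translates of $u_1/u_0$ generate the function field of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C\subset\HA$ be a smooth complete intersection of $g-1$ divisors in a very ample multiple of the dual polarization. The cohomological Fourier-Mukai transform of $[C]$ is proportional to $D$ (see \cite{BL}). By the Lefschetz theorem, the restriction map $A\to\Pic^0(C)$ is injective. After a translation we can assume that $0\in C$. Fix another point $y\in C$.

Let $W\subset\Pic^{g(C)-1}(C)$ be the divisor of effective classes. For a general $\eta\in\Pic^{g(C)-1}(C)$, let $\Theta_\eta$ be the pull-back of $W$ under $a\mapsto\eta\otimes P_a|_C$. This is an ample divisor on $A$, numerically proportional to $D$.

Choose a reduced divisor $Y$ of large degree on $C$, disjoint from $0$ and $y$. Let $\vV$ and $\vV'$ be the Fourier-Mukai transforms of the sheaves $\eta(Y+0)$ and $\eta(Y+y)$ on $\HA$. They are thin vector bundles on $A$. Restriction of sections to $Y$, to $0$ and to $y$ gives morphisms
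$$
e_Y,\,e_0,\,e_y\ \text{ from }\ \vV,\qquad e'_Y,\,e'_0,\,e'_y\ \text{ from }\ \vV',
$$
with targets $\hH_Y=\bigoplus_{z\in Y}P_z$, $\oO_A$ and $P_y$ respectively. The two term complexes $(e_Y,e_0)$ and $(e'_Y,e'_y)$ both compute the transform of $\eta$. The complexes $(e_Y,e_y)$ and $(e'_Y,e'_0)$ compute the transforms of $\eta(0-y)$ and $\eta(y-0)$. Put $\eE=\vV\oplus\vV'$, $\hH=\hH_Y^2\oplus P_y$, and
$$
\psi(v,v')=(e_Yv,\ e'_Yv',\ e_yv-e'_yv'),\qquad c_0(v,v')=e_0v,\qquad c_1(v,v')=e'_0v'.
$$
Both $(\psi,c_0)$ and $(\psi,c_1)$ are block triangular. So we get a thin pencil with
$$
\operatorname{div}(u_0)=2\Theta_\eta,\qquad \operatorname{div}(u_1)=\Theta_{\eta(0-y)}+\Theta_{\eta(y-0)}.
$$
The divisor $W$ is irreducible and no non-zero translation preserves it. So it meets its non-trivial translates in codimension two, and (i) holds for general $\eta$.

The stabilizer of $\Theta_\eta$ lies in the kernel of its polarization, which is a finite group independent of $\eta$. An element which preserves $\Theta_\eta$ for general $\eta$ preserves $W$, and so it is zero. Hence, for general $\eta$, no non-zero translation preserves $\varphi=u_1/u_0$.

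Take a Zariski dense sequence $a_1,a_2,\ldots$ in $A$. The functions $\varphi(x+a_i)$ generate a subfield of $\CC(A)$, and finitely many of them suffice to generate it. If this subfield were proper, there would be distinct points $x,x'$ at which all of these functions are defined and agree. Then $\varphi$ would be invariant under $x'-x$. This proves (ii).
\end{proof}

\begin{thm}
\label{thm:general}
For every $\varepsilon>0$ there is a thin torsion sheaf on $A$ with fundamental cycle $rD+D'$, where $r\ge1$, the divisor $D'$ is effective, and $D'\equiv\varepsilon'rD$ with $0\le\varepsilon'\le\varepsilon$.
\end{thm}
\begin{proof}
Fix $l$ translates of the pencil in Proposition \ref{prop:pencil} which generate the function field, and add $b$ general translates. Put $n=l+b$. For the $i$-th pencil $(u_{i0},u_{i1})$, let $L_i\equiv\lambda D$ be its line bundle, $B_i$ its base scheme, and $\iI_i$ the ideal of $B_i$.

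General translates of a sheaf are Tor-independent of any given sheaf (see \cite{MS}). So by induction we have
$$
\bigcap_{i>l}\iI_i=\prod_{i>l}\iI_i.
$$
The $B_i$ are translates of one scheme of dimension $g-2$. Hence there is a constant $c$ such that $h^0(B_i,\nN)\le c\mu^{g-2}$ for all $i$ and all line bundles $\nN\equiv\mu D$ with $\mu\ge1$. On the other hand, $h^0(A,\nN)\ge\mu^g$.

For large $b$, choose a positive integer $j$ such that $\mu=\lambda b-j$ satisfies $\sqrt{cb}<\mu\le\sqrt{cb}+1$. Then $\nN=\bigotimes_{i>l}L_i\otimes\oO(-jD)$ has a non-zero section $\sigma'$ which vanishes on $B_i$ for all $i>l$. If $\sigma$ is an equation of $D$, we get
$$
0\ne\omega=u_{10}\cdots u_{l0}\,\sigma'\sigma^j\ \in\ H^0\Big(A,\ \iI_1\cdots\iI_n\cdot\bigotimes_{i=1}^nL_i\Big).
$$

Let $\Gamma\subset A\times(\PP^1)^n$ be the closure of the graph of the $n$ pencils, and let $\rho:\Gamma\to\Gamma'$ be the projection onto its image in $(\PP^1)^n$. By our choice of the first $l$ pencils, $\rho$ is birational. We have $\iI_iL_i\cdot\oO_\Gamma=\rho^*\oO(e_i)$, and so $\omega$ defines a section of $\rho^*\oO(\one)$.

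The sheaf $\rho_*\oO_\Gamma/\oO_{\Gamma'}$ is torsion. So it is annihilated by a form $h_0$, of some multidegree $(d_0,\ldots,d_0)$, which does not vanish identically on $\Gamma'$. Then $h_0\omega^d$ is a section of $\oO_{\Gamma'}((d_0+d)\one)$. For large $d$ it is the restriction of a form $h$, by Serre vanishing.

The divisor of $h(u)=h_0(u)\omega^d$ contains $djD$ and is numerically equivalent to $\lambda n(d_0+d)D$. By Proposition \ref{prop:substitution}, a multiple of it is the fundamental cycle of a thin torsion sheaf. This cycle has the required form, with
$$
\varepsilon'=\frac{\lambda n(d_0+d)}{dj}-1.
$$
As $d\to\infty$ this tends to $(\lambda l+\mu)/j=O(b^{-1/2})$. So it is enough to take first $b$ and then $d$ large.
\end{proof}

Together with Note \ref{note:theta}, this proves Theorem \ref{thm:intro-general}.

\section{Approximate Determinantal Representations}
\label{sec:approximate}

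\begin{nota}
In this section and the next, $X=(\PP^1)^n$, and $f$ is a non-zero section of $\oO(\one)$. We put $U=\{f\neq0\}$. This is the complement of a hyperplane in the Segre embedding. So $U$ is affine, and $\oO(U)$ is generated by the functions $w/f$ with $w\in\wW$. The integer $m\ge2$ is always invertible in $k$.
\end{nota}

\begin{prop}
\label{prop:approximate}
For all sufficiently divisible $N$, the bundle
$$
\aA=\bigoplus_{j=0}^n\zZ_j^{\,N(m-1)^{n-j}}
$$
of rank $Nm^n$ admits morphisms $M:\aA\to\oO^{Nm^n}$ and $M^\dagger:\oO^{Nm^n}\to\aA(\one)$ with $M^\dagger M=f\cdot\id_{\aA}$.
\end{prop}
\begin{proof}
Let $\pi:X\to X$ be the morphism which raises all the homogeneous coordinates to the $m$-th power. Every monomial of multidegree $(m,\ldots,m)$ is a product of $m$ elements of $\wW$. So by Lemma \ref{lem:roots} there is an $N\times N$ matrix $\phi$ of sections of $\oO(\one)$ with $\phi^m=(\pi^*f)I$. By taking direct sums, we can replace $N$ by any multiple. Consider
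$$
\oO((m-2)\one)^N\xrightarrow{\ \phi\ }\oO((m-1)\one)^N\xrightarrow{\ \phi^{m-1}\ }\oO((m-2)\one)^N\otimes\pi^*\oO(\one).
$$
For the $m$-th power map on $\PP^1$, the push-forward of $\oO(m-1)$ is $\oO^m$, and that of $\oO(m-2)$ is $\oO^{m-1}\oplus\oO(-1)$. Hence $\pi_*$ sends the above three bundles to $\aA$, $\oO^{Nm^n}$ and $\aA(\one)$. We take $M=\pi_*\phi$ and $M^\dagger=\pi_*(\phi^{m-1})$.
\end{proof}

Next we find scalar blocks in the inverse matrix.

\begin{prop}
\label{prop:blocks}
Let $w\in\wW$, let $N$ be sufficiently divisible, and put
$$
t=N(m-1)^n,\qquad \aA_w=\bigoplus_{j=0}^n\zZ_j^{\,Nm(m-1)^{n-j}}.
$$
Then there are morphisms on $X$
$$
M_w:\aA_w\to\oO^{Nm^{n+1}},\qquad \beta_w:\oO^t\to\oO^{Nm^{n+1}},\qquad \gamma_w:\aA_w\to\oO^t
$$
with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $M_w$ is an isomorphism on $U$, and $fM_w^{-1}$ extends to a morphism $\oO^{Nm^{n+1}}\to\aA_w(\one)$ on $X$;
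\item $\gamma_wM_w^{-1}\beta_w=(w/f)\,I_t$ on $U$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:approximate} to the form $y_0f+y_1w$ on $X\times\PP^1$, where $(y_0:y_1)$ are the coordinates on the last factor. The bundle in that proposition is $(\aA'\boxtimes\oO)\oplus(\aA''\boxtimes\oO(-1))$, where
$$
\aA'=\bigoplus_{j=0}^n\zZ_j^{\,N(m-1)^{n+1-j}},\qquad \aA''=\bigoplus_{j=0}^n\zZ_j^{\,N(m-1)^{n-j}}.
$$
Note that $\aA'\oplus\aA''=\aA_w$. Accordingly we can write
$$
M=(M',\ y_0M''+y_1B),
$$
where $M'$, $M''$ and $B$ are morphisms on $X$. Put $M_w=(M',M'')$. By restricting $M^\dagger$ to $(y_0,y_1)=(1,0)$ we get (i).

Let $C$ be the second component of $M^\dagger$. It takes values in $\aA''(\one)\boxtimes\oO$, and so it does not depend on $y_0,y_1$. From $M^\dagger M=(y_0f+y_1w)\cdot\id$ we obtain
$$
CM'=0,\qquad CM''=f\cdot\id_{\aA''},\qquad CB=w\cdot\id_{\aA''}.
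$$
The first two equations say that $\pr_{\aA''}M_w^{-1}=C/f$. Hence, by the third,
$$
\pr_{\aA''}M_w^{-1}B=(w/f)\cdot\id_{\aA''}.
$$
The summand of $\aA''$ with $j=0$ is $\oO^t$. Let $\beta_w$ be the restriction of $B$ to this summand, and let $\gamma_w$ be the projection onto it. Then (ii) holds, as required.
\end{proof}

\section{Exact Determinantal Representations}
\label{sec:exact}

\subsection{Replacing the non-linear columns}
We have to remove the summands $\zZ_j$ with $j\ge2$. The line bundles $\oO(-e_S)$ need not be trivial on $U$. However, we have the following for their symmetric sums.

\begin{lem}
\label{lem:free}
There is an integer $a\ge1$ such that $\zZ_j^a|_U$ is a trivial bundle for all $j$.
\end{lem}
\begin{proof}
In the ring $K_0(U)\otimes\QQ$, put $h_i=1-[\oO(-e_i)]$. Then $h_i^2=0$. Since $\oO(\one)$ is trivial on $U$, we have
$$
\exp\Big(-\sum_ih_i\Big)=\prod_i(1-h_i)=1.
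$$
As $\sum h_i$ is nilpotent, this gives $\sum h_i=0$. The $l$-th elementary symmetric function of the $h_i$ equals $(\sum h_i)^l/l!$, and so it vanishes for $l\ge1$. The class $[\zZ_j]$ is a symmetric polynomial in the $h_i$. Therefore, it equals the class of the trivial bundle of the same rank.

Since $U$ is affine, it follows that $\zZ_j^a|_U$ is stably free for all sufficiently divisible $a$. By Bass' cancellation theorem \cite{Bas}, a stably free module of rank greater than $\dim U$ is free.
\end{proof}

The next proposition is the key step.

\begin{prop}
\label{prop:feedback}
Let $M:\bB\oplus\zZ\to\oO^b$ be a morphism of vector bundles on $X$ which is an isomorphism on $U$. Suppose that we are given the following:
\begin{enumerate}[label=(\alph*)]
\item a factorization $M|_{\zZ}=E\iota$, where $\iota:\zZ\to\oO^{s'}$ is a morphism and $E$ is a constant matrix;
\item an isomorphism $\tau:\oO_U^s\to\zZ|_U$, and a linearization
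$$
\iota\tau=P'+Q'(I-\Delta Q)^{-1}\Delta P
$$
of size $q$;
\item morphisms $\beta:\oO^q\to\oO^b$ and $\gamma:\bB\oplus\zZ\to\oO^q$ on $X$ which satisfy, on $U$,
\begin{equation}
\label{eqn:decoupling}
\gamma M^{-1}\beta=\Delta,\qquad \gamma M^{-1}E=0,\qquad \pr_{\zZ}M^{-1}\beta=0.
\end{equation}
\end{enumerate}
Then the morphism $L:\bB\oplus\oO^s\to\oO^b$ on $X$ defined by
$$
L(v,u)=Mv+E\,(P'u+Q'\gamma v)-\beta\,(Pu+Q\gamma v)
$$
is an isomorphism on $U$.
\end{prop}
\begin{proof}
The formula involves neither $\tau$ nor $\Delta$, so $L$ is defined on all of $X$. Its source and target have the same rank. So it is enough to show that $L$ is injective on the fibre over each closed point of $U$.

Suppose that $L(v,u)=0$ at such a point, and put $\xi=\gamma v$. Apply $\gamma M^{-1}$ to this equation. By the first two equations in \eqref{eqn:decoupling}, we get
\begin{equation}
\label{eqn:state}
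\xi=\Delta(Pu+Q\xi).
\end{equation}
Hence $\xi=(I-\Delta Q)^{-1}\Delta Pu$, and so $P'u+Q'\xi=\iota\tau u$ by (b). By (a), the equation $L(v,u)=0$ now reads
$$
M(v,\tau u)=\beta(Pu+Q\xi).
$$
Apply $\pr_{\zZ}M^{-1}$. By the last equation in \eqref{eqn:decoupling} we get $\tau u=0$, and so $u=0$. Then $\xi=0$ by \eqref{eqn:state}, since $\Delta Q$ is nilpotent. Therefore $M(v,0)=0$, and so $v=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}
\label{thm:multilinear}
For some $r\ge1$ there is a morphism $\zZ_1^r\to\oO^{rn}$ with determinant $f^r$.
\end{thm}
\begin{proof}
We can assume that $n\ge2$. First we fix some data which do not depend on $m$. Let $a$ be as in Lemma \ref{lem:free}. For $2\le j\le n$, choose a trivialization $\tau_j$ of $\zZ_j^a|_U$. Let $\iota_j$ be the morphism from $\zZ_j^a$ to the trivial bundle of rank $a2^j\binom nj$ which is given, on each summand $\oO(-e_S)$, by a basis of $H^0(\oO(e_S))$. Every morphism from $\zZ_j^a$ to a trivial bundle on $X$ is then $\iota_j$ followed by a constant matrix.

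By Lemma \ref{lem:linearization}, the matrix $\iota_j\tau_j$ over $\oO(U)$ has a linearization with respect to the generators $w/f$, $w\in\wW$. Let $q_j$ be its size, and let
$$
c=\max_{2\le j\le n}\ \max\left\{q_j,\ a2^j\tbinom nj\right\}.
$$
Now choose $m\ge 2$, invertible in $k$, so large that
\begin{equation}
\label{eqn:m-large}
(2^{n+1}+1)\,c\,n\,2^n\,m\ \le\ (m-1)^2.
\end{equation}

Choose $N$ divisible by $a$ such that Proposition \ref{prop:blocks} applies for all $w\in\wW$, and let $t=N(m-1)^n$. Consider
$$
M=\bigoplus_{w\in\wW}M_w:\ \bB\oplus\zZ\longrightarrow\oO^b,
$$
where $\bB$ collects the summands $\zZ_0$ and $\zZ_1$, and $\zZ$ collects the summands $\zZ_j$ with $j\ge2$. We regard $\beta_w$ and $\gamma_w$ as morphisms to and from these direct sums. Then
\begin{equation}
\label{eqn:blocks}
\gamma_wM^{-1}\beta_w=(w/f)I_t,\qquad \gamma_{w'}M^{-1}\beta_w=0\ \text{ for } w'\ne w.
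\end{equation}

The bundle $\zZ$ is a direct sum of $\nu$ bundles of the form $\zZ_j^a$, where
$$
\nu=\frac1a\sum_{j=2}^n2^nNm(m-1)^{n-j}\ \le\ \frac{n\,2^n\,m}{(m-1)^2}\;t.
$$
By taking direct sums of the fixed data, we obtain (a) and (b) of Proposition \ref{prop:feedback} with $s,s',q\le c\nu$. So by \eqref{eqn:m-large},
\begin{equation}
\label{eqn:room}
2^ns+2^ns'+q\ \le\ t.
\end{equation}

It remains to find $\beta$ and $\gamma$ as in (c). For $w\in\wW$ define the subspaces
\begin{align*}
V_w&=\{y\in k^t:\ \pr_{\zZ}M^{-1}\beta_wy=0\},\\
V'_w&=\{\lambda\in(k^t)^*:\ \lambda\gamma_wM^{-1}E=0\}.
\end{align*}
By Proposition \ref{prop:blocks}--(i), $f\cdot\pr_{\zZ}M^{-1}\beta_wy$ lies in $H^0(X,\zZ(\one))$, which has dimension at most $2^ns$. Similarly, $f\cdot\lambda\gamma_wM^{-1}E$ lies in $H^0(X,\oO(\one))^{s'}$, which has dimension $2^ns'$. So $V_w$ and $V'_w$ have codimensions at most $2^ns$ and $2^ns'$ respectively. By \eqref{eqn:room}, the natural pairing between them has rank at least $q$. Hence there are
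$$
y_{w,1},\ldots,y_{w,q}\in V_w,\qquad \lambda_{w,1},\ldots,\lambda_{w,q}\in V'_w\qquad\text{with}\qquad\lambda_{w,i}(y_{w,i'})=\delta_{ii'}.
$$
Let $w_i/f$ be the $i$-th diagonal entry of $\Delta$. Define $\beta$ to have $i$-th column $\beta_{w_i}y_{w_i,i}$, and define $\gamma$ to have $i$-th row $\lambda_{w_i,i}\gamma_{w_i}$. The first equation in \eqref{eqn:decoupling} follows from \eqref{eqn:blocks}. The other two hold by the definitions of $V'_w$ and $V_w$.

Therefore, Proposition \ref{prop:feedback} gives a morphism
$$
L:\ \zZ_1^r\oplus\oO^{b-rn}\longrightarrow\oO^b,\qquad r=2^nNm(m-1)^{n-1},
$$
which is an isomorphism on $U$. Its restriction to $\oO^{b-rn}$ is an injective constant matrix. Passing to the quotients, we get a morphism $\zZ_1^r\to\oO^{rn}$ which is an isomorphism on $U$.

The determinant of this morphism has multidegree $(r,\ldots,r)$, and it is a product of powers of the irreducible factors of $f$. Since $f$ has multidegree $(1,\ldots,1)$, each pair of coordinates occurs in exactly one of these factors, and with degree one. So the determinant is a non-zero scalar multiple of $f^r$. We rescale one column to complete the proof.
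\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We can assume that all $d_i>0$. Embed the $i$-th factor diagonally in $(\PP^1)^{d_i}$. Every form of multidegree $(d_1,\ldots,d_n)$ is the restriction of a form of multidegree $(1,\ldots,1)$ on $(\PP^1)^{d_1+\cdots+d_n}$. Apply Theorem \ref{thm:multilinear} to the latter, and restrict the resulting matrix. This gives $L$.

If $f$ is the homogenization of $p$, then in affine coordinates $L=L_0+L_1Z$. Here $L_0$ and $L_1$ are constant, and $Z=z_1I_{rd_1}\oplus\cdots\oplus z_nI_{rd_n}$. We have $\det L_0=p(0)^r=1$, and so we can take $K=-L_0^{-1}L_1$.
\end{proof}

\subsection{Some complements}

\begin{note}
\label{note:exponent}
Fix $k$ and the multidegree. The non-zero forms $f$ for which the exponent $r!$ works form a constructible set. These sets increase with $r$, as one sees by taking direct sums. Theorem \ref{thm:main} holds over every algebraically closed extension of $k$, and so their union contains all the scheme-theoretic points. By quasi-compactness of the constructible topology, one exponent works for all $f$.

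This exponent cannot be small. When all $d_i=1$, a count of parameters gives $(rn)^2\ge2^n-1$.
\end{note}

\begin{note}
Theorem \ref{thm:main} is special to products of lines. Let $D\subset\PP^2\times\PP^2$ be a smooth complex divisor of bidegree $(1,1)$, and let $h_1,h_2$ be the hyperplane classes. Suppose that a morphism $\oO(-1,0)^r\oplus\oO(0,-1)^r\to\oO^{2r}$ is an isomorphism outside $D$. By comparing second Chern characters, $h_1^2+h_2^2$ vanishes in the rational cohomology of the complement. So by the Gysin sequence and the Lefschetz theorem,
$$
h_1^2+h_2^2=(h_1+h_2)(a_1h_1+a_2h_2)
$$
for some $a_1,a_2\in\QQ$. This forces $a_1=a_2=1$ and $a_1+a_2=0$, which is not possible.
\end{note}

\end{document}
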